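\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{property}{Property}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sc}{{\mathcal S}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\sE}{{\mathsf E}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\id}{{\operatorname{id}}}

\title{An elementary proof of the de-Rham theorem and the Shapiro lemma\\ for Schwartz functions on Nash manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of three theorems of Aizenbud and Gourevitch on Schwartz and generalized Schwartz functions: the de-Rham theorem, its relative version, and the Shapiro lemma. The de-Rham theorem is proved by integrating out one variable at a time. The Shapiro lemma is deduced directly from the absolute de-Rham theorem, using one filtration and Cartan's formula. We need no resolution of singularities, sheaf cohomology or nuclear spaces, and the manifolds and groups need not be affine.
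\end{abstract}

\tableofcontents

\section{Introduction}

Let $E$ be a Nash vector bundle over a Nash manifold $M$. Following \cite{AG08}, we write $\Sc(M,E)$ and $\G(M,E)$ for its spaces of Schwartz sections and of generalized Schwartz sections. Differential forms with these two kinds of coefficients make up complexes $DR_\Sc(M)$ and $DR_\G(M)$.

Aizenbud and Gourevitch \cite{AG10} showed, for affine $M$, that these complexes compute $H_c^*(M)$ and $H^*(M)$. They extended this to locally trivial fibrations and deduced the next theorem. A manifold is called \textbf{cohomologically trivial} if it has the real cohomology of a point.

\begin{theorem}[Shapiro lemma]\label{Shapiro}
Suppose that a Nash group $G$ acts transitively on a Nash manifold $M$, and that $E\to M$ is an equivariant Nash bundle. Fix $x\in M$, with stabilizer $H$ and fiber $V=E_x$, and let $\g,\h$ be the Lie algebras of $G,H$. If $G$ and $H$ are cohomologically trivial, then
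$$H^i(\g,\G(M,E))\cong H^i(\h,V)\quad\text{for all } i.$$
\end{theorem}

The statement for contractible linear algebraic groups in the introduction of \cite{AG10} is a special case. We prove this theorem and both de-Rham theorems without any affineness assumption. There are two steps.

First, an open semi-algebraic subset of $\R^n$ has a finite open cover whose members, and all their intersections, are families of intervals over open subsets of $\R^{n-1}$. Integration along the intervals lowers the dimension, for Schwartz forms exactly as for compactly supported forms. The de-Rham theorem then follows from the five lemma.

Second, transitivity embeds each cotangent space of $M$ into $\g^*$. This filters the standard complex of $\g$, and Cartan's formula shows that the first page of the filtration is $DR_\G(M)\otimes H^*(\h,V)$. The Shapiro lemma follows.

Let us compare this with the earlier proofs. In \cite{AG10} the de-Rham theorem rests on Hironaka's theorem. The passage from it to the Shapiro lemma uses nuclear spaces, the relative de-Rham theorem, quotients by free actions, and a theorem on local sections of Nash submersions. Our proof of Theorem \ref{Shapiro} uses none of these. Prelli \cite{Pre} shortened the proof of the absolute de-Rham theorem and removed affineness. He uses sheaf cohomology on the semi-algebraic site, triangulation, and Shiota's theorem on finite covers by copies of $\R^n$, and for the Shapiro lemma he refers back to \cite{AG10}. Chen and Sun \cite{CS} prove a Shapiro lemma for almost linear Nash groups, with more general coefficients, by developing a theory of Schwartz homology. Aizenbud and Carmeli \cite{AC} prove a relative de-Rham theorem for all Nash submersions, using $\infty$-categories.

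The separate devices below are known; our contribution is to show that they suffice. Covers by families of intervals, and the Schwartz Poincar\'e lemma for such families, are the local ingredients of \cite{AC}. We arrange the cover to be stable under intersections, so that gluing needs no machinery. The homotopy operator and the Mayer--Vietoris argument are those of \cite[\S\S4--5]{BT}. A related Mayer--Vietoris proof for constructible forms is given in \cite{HKO}. The filtration is the Hochschild--Serre filtration \cite{HS} of the Lie algebroid of the action. For smooth coefficients see \cite[Chapter 7]{Mac}, and see also \cite{ABR}.

\subsection{Structure of the paper}

Section \ref{Prel} lists the facts that we use about Nash manifolds and Schwartz sections.

Subsection \ref{Abs} contains the proof of the de-Rham theorem. We carry a parameter through it, which yields the relative theorem in subsection \ref{Rel}.

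Section \ref{secShap} contains the proof of Theorem \ref{Shapiro}. It does not depend on subsection \ref{Rel}.

Section \ref{Ext} records what the same proof gives under weaker hypotheses.

\section{Preliminaries}\label{Prel}

Manifolds are Hausdorff and cohomology has real coefficients. We use freely the Tarski--Seidenberg principle: a set defined from semi-algebraic sets by a first order formula is semi-algebraic.

\subsection{Semi-algebraic sets and Nash manifolds}

\begin{definition}
A \textbf{cell} in $\R^m$ is a set which, after a permutation of the coordinates, is the graph of a Nash map $D\to\R^{m-d}$, where $D\subset\R^d$ is open and semi-algebraic.
\end{definition}

A Nash function on a cell is a Nash function of the $d$ free coordinates. It therefore extends to the open neighborhood $D\times\R^{m-d}$ of the cell.

\begin{theorem}[Cell decomposition]\label{cells}
Let $U\subset\R^m\times\R$ be semi-algebraic. There is a finite partition of $\R^m$ into cells, and for each cell $C$ there are Nash functions $\xi_1<\dots<\xi_k$ on $C$, with $k\ge0$, such that $U\cap(C\times\R)$ is a union of some graphs of the $\xi_j$ and some \textbf{strips}
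$$\{(y,t)\mid y\in C,\ \xi_j(y)<t<\xi_{j+1}(y)\},\qquad 0\le j\le k .$$
Here $\xi_0=-\infty$ and $\xi_{k+1}=+\infty$.
\end{theorem}

This is the usual cylindrical decomposition. See \cite[Theorem 2.3.1 and the proof of Proposition 2.9.10]{BCR}.

An $n$-dimensional Nash manifold has a finite cover by \textbf{charts}, that is, open semi-algebraic subsets Nash diffeomorphic to open semi-algebraic subsets of $\R^n$. In \cite{Shi} this is the definition. For the definition used in \cite{AG10} it is \cite[Corollary 9.3.10]{BCR}. Nothing is assumed about the shape of the charts.

The kernel, image and cokernel of a constant rank morphism of Nash bundles are Nash bundles. A short exact sequence of Nash bundles splits over the members of a finite open semi-algebraic cover. Both facts follow from Cramer's rule on the sets where a given minor is non-zero.

\subsection{Schwartz functions on Nash manifolds}

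We take three basic properties from \cite[\S\S4--5]{AG08}.

\begin{property}\label{basic}
The space $\Sc(M,E)$ is a Fr\'echet space of smooth sections, determined by the Nash structures, and it contains the compactly supported sections. The space $\Sc(\R^n)$ is the classical one. Nash differential operators, multiplication by tempered functions, and restriction to closed Nash submanifolds are continuous maps of Schwartz spaces.
\end{property}

\begin{property}\label{flat}
If $U\subset M$ is open and semi-algebraic, extension by zero identifies $\Sc(U,E)$ with the closed subspace of $\Sc(M,E)$ of sections that are \textbf{flat} outside $U$, i.e.\ have zero Taylor series at each point of $M\setminus U$.
\end{property}

\begin{property}\label{part}
For a finite open semi-algebraic cover $M=\bigcup U_i$ there are tempered functions $\alpha_i$ with $\sum\alpha_i=1$ and $\operatorname{supp}\alpha_i\subset U_i$. In particular $\alpha_i\Sc(M,E)\subset\Sc(U_i,E)$.
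\end{property}

Here a smooth function is tempered if, in charts, each of its derivatives is bounded by a Nash function. By the chain rule this is preserved by pull-back under Nash maps.

By definition $\G(M,E)=\Sc(M,E^*\otimes D_M)^*$, where $D_M$ is the density bundle. A Nash differential operator acts on generalized sections as the transpose of its formal adjoint. So an identity between such operators holds on generalized sections as soon as it holds on smooth ones.

\begin{lemma}\label{exact}
The functor $\G(M,-)$ is exact on short exact sequences of Nash bundles.
\end{lemma}
\begin{proof}
Dualize the sequence and tensor it with $D_M$. Local splittings, glued by Property \ref{part}, split the resulting sequence of Schwartz spaces continuously. Hence its dual is exact.
\end{proof}

\subsection{Fr\'echet spaces}

The next lemma is standard.

\begin{lemma}\label{dual}
Let $(C,d)$ be a complex of Fr\'echet spaces.
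\begin{enumerate}
\item[(i)] If $H^k(C)$ is finite dimensional, then $dC^{k-1}$ is closed.
\item[(ii)] If all the images of $d$ are closed, then the cohomology of the dual complex at $(C^k)^*$ is $H^k(C)^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write $\ker d=dC^{k-1}\oplus N$ with $\dim N<\infty$. The surjection $C^{k-1}\times N\to\ker d$ is open, and it maps $C^{k-1}\times(N\setminus0)$ onto the complement of $dC^{k-1}$.

(ii) A cocycle in $(C^k)^*$ vanishes on $dC^{k-1}$, so it gives a functional on $H^k(C)$. By Hahn--Banach, all continuous functionals arise in this way. A cocycle that vanishes on $\ker d$ factors continuously through $dC^k$, by the open mapping theorem. By Hahn--Banach again, it is a coboundary.
\end{proof}

\section{De-Rham theorem for Schwartz functions}

\subsection{The absolute theorem}\label{Abs}

\begin{notation}
We write $DR_c$ and $DR_{-\infty}$ for the de-Rham complexes with compactly supported smooth coefficients and with classical generalized coefficients. A prefix $T$ means twisting by the orientation bundle.

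Fix an open semi-algebraic set of parameters $P\subset\R^l$. For a Nash manifold $Z$, let $DR_\Sc(P\times Z\to P)$ be the complex of Schwartz forms on $P\times Z$ in the $Z$ directions, with the differential along $Z$. Consider the map of complexes
$$\mu_Z:\Sc(P)\otimes DR_c(Z)\to DR_\Sc(P\times Z\to P),\qquad f\otimes\omega\mapsto f\omega,$$
where the tensor product is algebraic. The form $f\omega$ is Schwartz by Property \ref{flat}, since $\omega$ is a sum of forms with compact supports in charts.
\end{notation}

For the absolute theorem and the Shapiro lemma one may take $P$ to be a point. Then $\mu_Z$ is the inclusion $DR_c(Z)\subset DR_\Sc(Z)$.

\begin{definition}
We call $Z$ \textbf{good} if $DR_c(Z)$ has finite dimensional cohomology, $\mu_Z$ is a quasi-isomorphism, and the same holds for the twisted complexes.
\end{definition}

\begin{proposition}\label{good}
Every Nash manifold is good.
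\end{proposition}

We will glue $Z$ from pieces of the following kind.

\begin{definition}
A \textbf{band} over an open semi-algebraic set $B\subset\R^{n-1}$ is an open semi-algebraic set $W\subset\R^n$ such that $B\times[0,1]\subset W\subset B\times\R$ and $\{t\mid(y,t)\in W\}$ is an interval for each $y\in B$. The empty set is allowed.
\end{definition}

\begin{lemma}\label{cover}
For $n\ge1$, an open semi-algebraic set $U\subset\R^n$ is a finite union of open semi-algebraic sets such that the intersection of any one or more of them is Nash diffeomorphic to a band.
\end{lemma}
\begin{proof}
Call a connected component of $U\cap(\{y\}\times\R)$ a \emph{leaf}. Apply Theorem \ref{cells}, and let $S\subset U$ be a strip, lying over a cell $C$. Choose Nash functions $a<b$ on $C$ whose graphs lie in $S$. To do so, trisect $S$ if it has two finite ends, add constants to the finite end if it has one, and take $0,1$ if it has none. Extend $a,b$ to Nash functions on an open semi-algebraic set $O\supset C$, and put
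\begin{align*}
B_S&=\{y\in O\mid a(y)<b(y)\text{ and }\{y\}\times[a(y),b(y)]\subset U\},\\
U_S&=\{(y,t)\in B_S\times\R\mid\text{the segment from }(y,a(y))\text{ to }(y,t)\text{ lies in }U\}.
\end{align*}
These sets are semi-algebraic, and they are open because segments are compact. We have $C\subset B_S$ and $S\subset U_S$, and $U_S$ consists of one whole leaf over each point of $B_S$. Every leaf is an open interval, so it meets some strip $S\subset U$. Hence the sets $U_S$ cover $U$.

The intersection of $U_S$ with other members of the cover is again a union of whole leaves. So it equals $U_S\cap(B\times\R)$, where $B\subset B_S$ is its projection, an open semi-algebraic set. The Nash diffeomorphism
$$(y,t)\mapsto\Big(y,\frac{t-a(y)}{b(y)-a(y)}\Big)$$
takes it onto a band over $B$.
\end{proof}

\begin{lemma}\label{band}
If $W$ is a band over $B$ and $B$ is good, then $W$ is good.
\end{lemma}
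\begin{proof}
Both manifolds are oriented, so twisting changes nothing. Fix $\eta\in C_c^\infty((0,1))$ with integral $1$, and extend all forms by zero. Write a form on $W$, possibly depending on $w\in P$, as $\omega=\omega_0+dt\wedge\omega_1$ with no $dt$ in $\omega_0,\omega_1$. For such $\omega$, and for a form $\gamma$ on $B$, put
$$I\omega=\int_\R\omega_1(s)\,ds,\qquad e\gamma=\eta(t)\,dt\wedge\gamma,\qquad
K\omega=\int_{-\infty}^t\big(\omega_1(s)-\eta(s)I\omega\big)\,ds .$$

Step 1. The three operators preserve Schwartz forms and compactly supported forms.

By Property \ref{flat}, $\Sc(P\times W)$ consists of the classical Schwartz functions that are flat outside $P\times W$, and likewise for $P\times B$. This makes the claim clear for $I$ and $e$. For $K$ we must consider a function $f\in\Sc(P\times W)$ with $\int f\,dt=0$, and its primitive
$$v(w,y,t)=\int_{-\infty}^tf(w,y,s)\,ds=-\int_t^{\infty}f(w,y,s)\,ds .$$
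Every derivative of $v$ is given by the same two formulas, applied to the corresponding derivative of $f$. The first formula gives rapid decay for $t\le0$, and the second for $t\ge0$. Suppose that $(w,y,t)\notin P\times W$. Since the slices of $W$ are intervals, one of the two half-lines of integration misses $P\times W$. So $v$ is flat at $(w,y,t)$, and hence $v\in\Sc(P\times W)$.

If instead $f\in C_c^\infty(W)$ and $\int f\,dt=0$, then $v$ is supported in the union of the vertical segments with both ends in $\operatorname{supp}f$. This is a compact subset of $W$.

Step 2. The homotopy formula.

Let $d_y$ be the differential in $y$, so that $d\omega=d_y\omega_0+dt\wedge(\partial_t\omega_0-d_y\omega_1)$. Then $Ie=\id$, $de=-ed_y$ and $I\,d=-d_yI$. Moreover
$$dK\omega=d_yK\omega+dt\wedge\omega_1-eI\omega,\qquad Kd\omega=\omega_0-d_yK\omega,$$
so $dK+Kd=\id-eI$. Thus $e$ induces isomorphisms from the cohomology for $B$ in degree $k$ to that for $W$ in degree $k+1$, on the source and on the target of $\mu$. Since $\mu_W\circ(\id\otimes e)=e\circ\mu_B$, the lemma follows.
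\end{proof}

\begin{lemma}\label{glue}
Let $Z=U_1\cup\dots\cup U_r$ be an open semi-algebraic cover. If the intersection of any one or more of the $U_i$ is good, then $Z$ is good.
\end{lemma}
\begin{proof}
Let $r=2$, and let $C(U)$ denote either the source or the target of $\mu_U$, twisted or not. Extension by zero gives a sequence
$$0\to C(U_1\cap U_2)\to C(U_1)\oplus C(U_2)\to C(Z)\to0,$$
compatible with $\mu$. For the source its exactness is classical. For the target, the last map is onto by Property \ref{part}. Exactness at the other places follows from Property \ref{flat}, since a section that is flat outside $U_1$ and outside $U_2$ is flat outside $U_1\cap U_2$. The long exact sequences and the five lemma show that $Z$ is good.

For $r>2$, the sets $U'=\bigcup_{i<r}U_i$ and $U'\cap U_r=\bigcup_{i<r}(U_i\cap U_r)$ are good by induction. Now apply the case $r=2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
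Use induction on $n=\dim Z$. For $n=0$ the set $Z$ is finite and $\mu_Z$ is an isomorphism. Let $n\ge1$. Bands in $\R^n$ are good by Lemma \ref{band}. Hence all open semi-algebraic subsets of $\R^n$ are good, by Lemmas \ref{cover} and \ref{glue}. Finally, cover $Z$ by finitely many charts. Their intersections are charts, so Lemma \ref{glue} applies again.
\end{proof}

\begin{theorem}[De-Rham theorem]\label{deRham}
Let $M$ be an $n$-dimensional Nash manifold. The natural maps
$$DR_c(M)\to DR_\Sc(M),\qquad TDR_c(M)\to TDR_\Sc(M),\qquad DR_\G(M)\to DR_{-\infty}(M)$$
are quasi-isomorphisms of complexes with finite dimensional cohomology, and the natural pairing gives
$$H^i(DR_\G(M))\cong H^{n-i}(TDR_\Sc(M))^*\cong H^i(M).$$
\end{theorem}
\begin{proof}
For the first two maps this is Proposition \ref{good} with $P$ a point. Up to signs and numbering, $DR_\G(M)$ is the dual complex of $TDR_\Sc(M)$. So Lemma \ref{dual} gives
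$$H^i(DR_\G(M))\cong H^{n-i}(TDR_\Sc(M))^*\cong H^{n-i}(TDR_c(M))^* .$$
By classical Poincar\'e duality \cite{dR}, the same pairing identifies the last space with $H^i(DR_{-\infty}(M))=H^i(M)$. The composite isomorphism is induced by the third map.
\end{proof}

\subsection{The relative theorem}\label{Rel}

\begin{notation}
Let $\pi:F\to M$ be a Nash locally trivial fibration, i.e.\ one that is Nash trivial over each member of a finite open semi-algebraic cover. Let $E$ be a Nash bundle over $M$. Forms along the fibers with values in $\pi^*E$ make up complexes $DR^E_\Sc(F\to M)$ and $DR^E_\G(F\to M)$. Twisting the first by the orientations of the fibers gives $TDR^E_\Sc(F\to M)$.

The finite dimensional spaces $H^k_c(F_m)$, $H^k(TDR_c(F_m))$ and $H^k(F_m)$, for $m\in M$, form Nash bundles with locally constant transition functions. We denote them by $H_c^k(F\to M)$, $TH_c^k(F\to M)$ and $H^k(F\to M)$.
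\end{notation}

\begin{theorem}[Relative de-Rham theorem]
There are canonical isomorphisms
\begin{align}
H^k(DR^E_\Sc(F\to M))&\cong\Sc(M,H_c^k(F\to M)\otimes E),\label{r1}\\
H^k(TDR^E_\Sc(F\to M))&\cong\Sc(M,TH_c^k(F\to M)\otimes E),\label{r2}\\
H^k(DR^E_\G(F\to M))&\cong\G(M,H^k(F\to M)\otimes E).\label{r3}
\end{align}
\end{theorem}
\begin{proof}
(\ref{r1}) For a closed $k$-form $\omega$ in $DR^E_\Sc(F\to M)$, use Theorem \ref{deRham} to define
$$\Phi(\omega)(m)=[\omega|_{F_m}]\in H^k(DR_\Sc(F_m))\otimes E_m=H^k_c(F_m)\otimes E_m .$$
This vanishes on exact forms. We show that $\Phi$ induces (\ref{r1}).

Case 1. $M=P$ is open in $\R^l$, $F=P\times Z$, and $E$ is trivial.

We may assume that $E$ has rank one. By Proposition \ref{good}, $\mu_Z$ induces an isomorphism from $\Sc(P)\otimes H^k_c(Z)$ onto the left side of (\ref{r1}). Since $\Phi(f\omega)=f\otimes[\omega]$, its inverse is $\Phi$.

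Case 2. General case.

Cover $M$ by finitely many charts $U_i$ as in Case 1, and take $\alpha_i$ from Property \ref{part}. Then $\omega$ is the sum of the closed Schwartz forms $\omega_i=(\alpha_i\circ\pi)\omega$ on $\pi^{-1}(U_i)$, and $\Phi(\omega_i)=\alpha_i\Phi(\omega)$. By Case 1, $\Phi(\omega)$ is Schwartz, and if it is zero then every $\omega_i$ is exact. Also by Case 1, every Schwartz section $s=\sum\alpha_is$ lies in the image of $\Phi$.

Each map $\omega\mapsto\Phi(\omega)(m)$ is continuous, by Property \ref{basic} and Lemma \ref{dual}(i). So $\Phi$ is continuous by the closed graph theorem. Thus the exact forms are a closed subspace, and (\ref{r1}) is an isomorphism of Fr\'echet spaces.

(\ref{r2}) The same argument applies to twisted forms, with the same topological conclusions.

(\ref{r3}) Let $r$ be the dimension of the fibers. Up to signs, $DR_\G^E(F\to M)$ is the dual complex of $TDR_\Sc^{E^*\otimes D_M}(F\to M)$, with degree $k$ paired with degree $r-k$. By (\ref{r2}) and Lemma \ref{dual}(ii), its $k$-th cohomology is
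$$\Sc(M,TH_c^{r-k}(F\to M)\otimes E^*\otimes D_M)^*=\G(M,TH_c^{r-k}(F\to M)^*\otimes E).$$
Poincar\'e duality in the fibers identifies $TH_c^{r-k}(F\to M)^*$ with $H^k(F\to M)$.
\end{proof}

\section{Shapiro lemma}\label{secShap}

\begin{definition}
For a $\g$-module $N$, the \textbf{standard complex} $C(\g,N)=\Lambda^\bullet\g^*\otimes N$ has the differential
\begin{align*}
\delta c(X_0,\dots,X_n)={}&\sum_i(-1)^iX_i\,c(\dots,\widehat{X_i},\dots)\\
&+\sum_{i<j}(-1)^{i+j}c([X_i,X_j],\dots,\widehat{X_i},\dots,\widehat{X_j},\dots).
\end{align*}
Its cohomology is $H^*(\g,N)$.
\end{definition}

For $X\in\g$, let $L_X$ be the natural action of $X$ on $\Lambda^\bullet\g^*\otimes N$, and let $\iota_X$ be the insertion of $X$ as the first argument. They satisfy Cartan's formula
\begin{equation}\label{Cartan}
L_X=\delta\iota_X+\iota_X\delta .
\end{equation}

\begin{notation}
Let a Nash group $G$ act on $M$. An element $X\in\g$ acts on the sections of any equivariant Nash bundle by the Nash differential operator
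\begin{equation}\label{action}
(Xs)(m)=\frac{d}{dt}\Big|_{t=0}\exp(tX)\,s(\exp(-tX)m).
\end{equation}
On functions this is a vector field, which we denote by $X_M$. On differential forms it is the Lie derivative along $X_M$. We write $\h_m$ for the Lie algebra of the stabilizer of $m$.
\end{notation}

\begin{theorem}\label{spectral}
Let $G$ be a Nash group acting transitively on a Nash manifold $M$, and let $E\to M$ be an equivariant Nash bundle. Suppose that the stabilizer $H$ of $x\in M$ is connected, and put $V=E_x$. Then $C(\g,\G(M,E))$ has a finite filtration whose spectral sequence satisfies
$$(\sE_1^{\bullet,q},d_1)\cong DR_\G(M)\otimes H^q(\h,V).$$
Consequently, by Theorem \ref{deRham}, $\sE_2^{p,q}\cong H^p(M)\otimes H^q(\h,V)$.
\end{theorem}

\begin{proof}
By transitivity, an equivariant morphism of bundles over $M$ has constant rank. Hence all the subbundles and quotients below are Nash bundles.

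Step 1. The filtration.

Put $A^n=\Lambda^n\g^*\otimes E$. Our complex is $\G(M,A^\bullet)$, and $\delta$ is a Nash differential operator. The map $\g\to T_mM$, $X\mapsto X_M(m)$, is onto with kernel $\h_m$. So $T_m^*M$ is the annihilator of $\h_m$ in $\g^*$, and $p$-forms on $M$ become $p$-cochains with values in functions. On these cochains the formula for $\delta$ is the usual formula for the exterior derivative. Therefore, for a smooth $p$-form $\beta$ and a smooth section $c$ of $A$,
\begin{equation}\label{Leibniz}
\delta(\beta\wedge c)=d\beta\wedge c+(-1)^p\beta\wedge\delta c .
\end{equation}

Consider the equivariant subbundles $A_p=\Omega_M^p\wedge A$. They decrease from $A_0=A$ to $A_{\dim M+1}=0$. The fiber of $Q=A_0/A_1$ at $m$ is $\Lambda^\bullet\h_m^*\otimes E_m$. Choosing a complement to $T_m^*M$ in $\g^*$, one sees that the wedge product gives isomorphisms
$$\Omega_M^p\otimes Q^q\cong A_p^{p+q}/A_{p+1}^{p+q}.$$
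By (\ref{Leibniz}), $\delta$ preserves the sections of each $A_p$. It induces $(-1)^p\,\id\otimes\delta_0$ on $\Omega^p_M\otimes Q$, where $\delta_0$ is the operator induced on $Q$. For $X\in\h_m$, formula (\ref{action}) reads $(Xs)(m)=X\cdot s(m)$. Hence $\delta_0$ is an equivariant bundle morphism, equal at $m$ to the differential of $C(\h_m,E_m)$. Let $\cH^q$ be the $q$-th cohomology bundle of $(Q,\delta_0)$, with fibers $H^q(\h_m,E_m)$.

These statements are identities between Nash differential operators, so they hold on generalized sections. Filter our complex by the subcomplexes $\G(M,A_p)$. Lemma \ref{exact} gives
$$\sE_1^{p,q}=\G(M,\Omega_M^p\otimes\cH^q).$$

Step 2. The bundle $\cH^q$ is equivariantly trivial.

By Cartan's formula for $\h$, this Lie algebra acts trivially on $\cH_x^q=H^q(\h,V)$. Since $H$ is connected, it also acts trivially. Thus
$$M\times H^q(\h,V)\to\cH^q,\qquad(gx,v)\mapsto gv,$$
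is well defined, equivariant, and bijective on the fibers. It is smooth because $G\to M$ is a surjective submersion, and it is semi-algebraic by Tarski--Seidenberg. So
$$\sE_1^{p,q}=\G(M,\Omega_M^p)\otimes H^q(\h,V),$$
and $L_X$ induces on this space the Lie derivative along $X_M$ in the first factor.

Step 3. The differential $d_1$ is $d\otimes\id$.

In the formula
$$\iota_X(\beta\wedge c)=(\iota_{X_M}\beta)\wedge c+(-1)^p\beta\wedge\iota_Xc$$
the last term lies in $A_p$. So $\iota_X$ maps $A_p$ to $A_{p-1}$, where $A_{-1}=A$, and it induces the contraction $\iota_{X_M}\otimes\id:\sE_1^{p,q}\to\sE_1^{p-1,q}$.

A class in $\sE_1^{p,q}$ is represented by some $c\in\G(M,A_p)$ with $\delta c\in\G(M,A_{p+1})$, and $d_1[c]=[\delta c]$. Applying (\ref{Cartan}) to $c$, we get $L_X=d_1\iota_X+\iota_Xd_1$ on $\sE_1$. By Cartan's formula for forms, $d\otimes\id$ satisfies the same identity. Hence $\Delta=d_1-d\otimes\id$ satisfies
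$$\iota_X\Delta=-\Delta\iota_X\quad\text{for all }X\in\g .$$

We show by induction on $p$ that $\Delta$ vanishes on $\sE_1^{p,q}$, starting from $\sE_1^{-1,q}=0$. For $\xi\in\sE_1^{p,q}$ with $p\ge0$, the induction hypothesis gives $\iota_X\Delta\xi=0$ for all $X$. The fields $X_M$ span every tangent space, so the contraction map $\Omega_M^{p+1}\to\g^*\otimes\Omega_M^p$ is injective. By Lemma \ref{exact}, $\Delta\xi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Shapiro}]
The group $H$ is connected, since $H^0(H)=\R$. The map $G\to M$ is a smooth fiber bundle with cohomologically trivial fiber $H$. So $H^*(M)\cong H^*(G)$ by the Leray--Hirsch theorem \cite[Theorem 4D.1]{Hat}, and $M$ is cohomologically trivial. In Theorem \ref{spectral} we therefore have $\sE_2^{p,q}=0$ for $p\neq0$, and
$$H^i(\g,\G(M,E))\cong\sE_2^{0,i}\cong H^i(\h,V).$$
This proves the theorem.
\end{proof}

\section{Extensions}\label{Ext}

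The last section of \cite{AG10} suggests that the Shapiro lemma should have a version for groups that are not cohomologically trivial. Theorem \ref{spectral} gives one. For any $G$ and any connected $H$ there is a spectral sequence
$$H^p(M)\otimes H^q(\h,V)\ \Longrightarrow\ H^{p+q}(\g,\G(M,E)),$$
and in particular the right side is finite dimensional.

The conclusion of Theorem \ref{Shapiro} therefore holds whenever $H$ is connected and $M$ is cohomologically trivial. An example is the action of $SL_2(\R)$ on the upper half-plane, where neither $G$ nor $H$ is cohomologically trivial.

\end{document}
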